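\documentclass{article}
\usepackage{amsmath,amssymb}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{corollary}[lemma]{Corollary}
\newenvironment{proof}{\noindent{\bf Proof}\hspace{.1in}}{\hfill$\Box$\par\medskip}

\newcommand{\cc}{\mathfrak c}
\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\newcommand{\U}{\mathcal U}
\newcommand{\R}{\mathcal R}
\newcommand{\E}{\mathcal E}
\newcommand{\Pw}{\mathcal P}
\newcommand{\Card}{\mathit{Card}}
\newcommand{\Proj}{\mathit{Proj}}
\newcommand{\Prod}{\mathit{Prod}}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\supp}{supp}

\title{On the Elementary Types of Quotients of Symmetric Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A short proof is given of the Shelah--Truss classification of the groups
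$S_\lambda(\mu)/S_\kappa(\mu)$ up to elementary equivalence, for all
$\aleph_0\le\kappa<\lambda\le\mu^+$. A universal formula recovers the subsets of $\mu$ modulo
small sets, and one permutation together with two sets then codes a function from points to
reals. These functions yield the structure $\M_{\kappa\lambda\mu}$ and the ordinal invariants
in $\N^2_{\kappa\lambda\mu}$. For the converse, a game replaces the cardinals below $\lambda$
by an ordinal which can be interpreted outright. The classification as originally stated is
shown to fail for certain singular $\lambda$. It is proved in its original form for all other
$\lambda$, and in an amended form without exception.
\end{abstract}

\section{Introduction}

The elementary theory of infinite symmetric groups was investigated by McKenzie \cite{McKenzie}
and Shelah \cite{Shelah}. Write $S_\lambda(\mu)$ for the group of permutations of $\mu$ which
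move fewer than $\lambda$ points. Rubin \cite{Rubin} interpreted the appropriate ring of sets
in $S_\lambda(\mu)/S_\kappa(\mu)$, and analysed the elementary types of these groups when
$\lambda=\mu^+$ and $\cf\kappa>2^{\aleph_0}$. Shelah and Truss \cite{ST} treated the general
case. They attached to the group a many-sorted structure $\M_{\kappa\lambda\mu}$, which counts
orbits, and a second order structure $\N^2_{\kappa\lambda\mu}$, whose sorts have size at most
$2^{\aleph_0}$. Their main result \cite[Corollary 6.4]{ST} asserts that the theory of any one
of these three objects determines the theories of the other two. Our purpose is to give a
simpler proof. We take the definitions from \cite{ST}, but assume none of its results.

Several of the ingredients have earlier sources. Section 2 follows Section 2 of \cite{ST}. In
Section 3 we use the involutions which commute with all their conjugates in the centralizer of
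a given involution. This device comes from the reconstruction theory of full groups; see
Fremlin \cite[384D]{Fremlin}, and also \cite[Section 5]{BM} and \cite[Section 3]{Matui}. There
it is followed by further passages to centralizers, as is Rubin's `algebraic disjointness' in
the short treatment \cite{BEM}. For our groups it defines disjointness at once. Storing a
sequence along an orbit, as we do in Section 4, is a familiar idea, and related codings for
homeomorphism groups appear in \cite{KN}. The facts about the unrestricted game in Section 6
are in substance those of \cite{Shelah} and \cite[Lemma 5.3]{ST}, which are related to work of
Kino \cite{Kino}.

Our notation is as follows. We fix $\aleph_0\le\kappa<\lambda\le\mu^+$, put
$G=S_\lambda(\mu)/S_\kappa(\mu)$, $\cc=2^{\aleph_0}$ and $\Omega=\cc^+$, and usually drop the
subscripts $\kappa\lambda\mu$. Permutations act on the right, $x^z=z^{-1}xz$, and powers of
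$\Omega$ are ordinal powers. A set is {\em small} if it has size $<\kappa$, and `almost all'
means `all outside a small set'. A subset of $\mu$ is {\em roomy} if it has size $<\lambda$ and
its complement has size $\mu$. Small subsets are roomy, and there are roomy sets of every size
$<\lambda$. We write $B=\Pw_\lambda(\mu)/\Pw_\kappa(\mu)$ for the ring of subsets of $\mu$ of
size $<\lambda$ modulo small sets, and use the same letter for a member of $G$ or $B$ and for a
representative. All definitions and interpretations are without parameters, and use the same
formulae throughout the case under discussion.

We now outline the argument. Section 2 translates statements about $G$ into statements about
$\M$. Section 3 recovers $B$ from $G$ by one short lemma, which replaces the analysis of
commuting actions of $A(5)$ in \cite[Lemmas 3.1--3.7]{ST}. The central step is Lemma
\ref{code}, which shows that $G$ can quantify over {\em labellings} of points by reals. The
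constant labellings then give a set of size $\cc$, tuples of labellings give relations on it,
and the sizes of fibres give functions to cardinals. This does away with the coding by pure
tuples and products of actions, and it works in the same way for every $\kappa$, including
$\aleph_0$. We use it to interpret $\M$ in Section 4, and to read off the ordinal invariants in
Section 5. Section 6 closes the circle. For a sentence of quantifier depth $k$, the relevant
intervals of cardinals may be replaced by ordinals below $\Omega^{k+2}$, and such ordinals are
just finite tuples of well-orderings of sets of reals. So we need neither the
`$k$-representations' of \cite{ST} nor the inductions on formulae that go with them.

The conclusions are these. The structure $\M$ is interpretable in $G$, and $G$ is
semi-interpretable in $\M$. The theories of $G$, of $\M$, and of a slightly amended version
$\N^b$ of $\N^2$ can be effectively translated into one another (Corollary \ref{main}). The
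amendment is needed because an element of $G$ only ever involves a set of cardinals bounded
below $\lambda$, whereas $\N^2$ may record the cofinality of $\lambda$. Remark \ref{counter}
gives elementarily equivalent groups whose structures $\N^2$ are inequivalent, so
\cite[Corollary 6.4]{ST} does not hold exactly as stated. Corollary \ref{original} proves it
as stated apart from two families of singular $\lambda$, and Remarks \ref{counter} and
\ref{counter2} explain why each family is excluded.

\section{The Basic Structure}

We begin by recalling $\M$, in a form which covers $\kappa=\aleph_0$ and $\kappa>\aleph_0$
together.

\begin{definition}\label{defM}\rm
(i) For $n\ge1$, $IS_n$ is the set of isomorphism types $t$ of structures
$(A_t,g_1,\dots,g_n)$ in which the $g_i$ are permutations generating a transitive group. The
one-point type is left out if $\lambda\le\mu$.

(ii) $\Card$ is the set of cardinals $<\lambda$, and $\Card^-$ consists of $0$ and those members
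of $\Card$ which are $\ge\kappa$.

(iii) For $h:IS_n\to\Card$ let $\|h\|=\sum_t|A_t|\cdot h(t)$. Put $h\,\E_n\,h'$ if
$\sum_t|A_t|\cdot|h(t)-h'(t)|<\kappa$, where the difference of two cardinals is the least
cardinal which added to the smaller gives the larger. Let $F_n$ be the set of $\E_n$-classes of
those $h$ with $\|h\|<\lambda$, and with $\|h\|=\mu$ if $\lambda=\mu^+$.

(iv) For $\overline f\in S_\lambda(\mu)^n$, $Ch_{\overline f}(t)$ is the number of orbits of
$\langle\overline f\rangle$ of type $t$.

(v) For a sequence $s$ of $m$ distinct indices from $\{1,\dots,n\}$, $t'\in IS_n$ and
$t\in IS_m$, let $b_s(t',t)$ be the number of orbits of type $t$ of
$(g_{s_1},\dots,g_{s_m})$ on $A_{t'}$.

(vi) $\M$ has the sorts $IS_n$, $\Card^-$ and $F_n$, the ordering of $\Card^-$, and the
following relations and functions.
\begin{itemize}
\item $Eq^1\subseteq IS_2$ and $\Prod^1\subseteq IS_3$ are the sets of types satisfying
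$g_1=g_2$ and $g_1g_2=g_3$ respectively. For $t'\in IS_{n+1}$ and $t\in IS_n$,
$\Proj^1_n(t',t)$ means that $b_{(1,\dots,n)}(t',t)>0$.
\item $App_n(h,t)$ is $h(t)$ if this is $\ge\kappa$, and is $0$ otherwise.
\item For $h\in F_2$, $Eq(h)$ means that
$\sum_th(t)\cdot|\{p\in A_t:pg_1\ne pg_2\}|<\kappa$. For $h\in F_3$, $\Prod(h)$ is defined in
the same way from $pg_1g_2\ne pg_3$.
\item $\Proj_s:F_n\to F_m$ is given by $\Proj_s(h)(t)=\sum_{t'}b_s(t',t)\cdot h(t')$.
\end{itemize}
\end{definition}

\begin{remark}\rm
The signature in \cite[Definition 2.4]{ST} lists only the projections which forget the last
coordinate. We include the others, as the proof of \cite[Lemma 5.1]{ST} permits. They are
tacitly needed for \cite[Theorem 2.6]{ST}: without them, inverting $g_4$ in every type would
be an automorphism of $\M$, and $x_1=x_4$ could not be translated.
\end{remark}

\begin{lemma}\label{extend}
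(i) A bijection between roomy sets extends to a member of $S_\lambda(\mu)$, and to a member of
$S_\kappa(\mu)$ if the sets are small.

(ii) If $Ch_{\overline f}\,\E_n\,Ch_{\overline g}$, then some automorphism of $G$ takes
$\overline f$ to $\overline g$.
\end{lemma}

\begin{proof}
(i) Let the sets be $X$ and $Y$. If they are finite, extend to a permutation of $X\cup Y$.
Otherwise choose $Z\supseteq X\cup Y$ with $|Z-X|=|Z-Y|=|X|$, and extend to a permutation of
$Z$.

(ii) If $\mu-Y$ is small, the natural embedding of $S_\lambda(Y)/S_\kappa(Y)$ in $G$ is onto.
Indeed, by (i) any $f$ agrees on $\mu-Y$ with some $e\in S_\kappa(\mu)$, and $fe^{-1}$ is
supported in $Y$. So a bijection between two such sets $Y$ induces an automorphism of $G$. Now
match the orbits of $\overline f$ isomorphically with those of $\overline g$, leaving just
$|Ch_{\overline f}(t)-Ch_{\overline g}(t)|$ of each type $t$ unmatched. If $\lambda\le\mu$,
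match also the $\mu$ fixed points of the two tuples. The unmatched points form small sets, and
the resulting automorphism is as required.
\end{proof}

The next theorem is what is meant by saying that $G$ is {\em semi-interpretable} in $\M$.

\begin{theorem}\label{semi}
From a formula $\varphi(x_1,\dots,x_n)$ of group theory one can compute a formula $\psi(y)$,
independent of $\kappa,\lambda,\mu$, such that
$G\models\varphi[\overline f]\Leftrightarrow\M\models\psi[Ch_{\overline f}]$.
\end{theorem}

\begin{proof}
Every member of $F_n$ is the class of some $Ch_{\overline f}$, as one sees by forming a disjoint
union of orbits. Also $\Proj_s(Ch_{\overline f})=Ch_{(f_{s_1},\dots,f_{s_m})}$. We may assume
that the atomic subformulae of $\varphi$ are $x_i=x_j$ and $x_ix_j=x_l$, with distinct
variables. Translate these by $Eq(\Proj_{(i,j)}(y))$ and $\Prod(\Proj_{(i,j,l)}(y))$, and keep
the connectives. If $\psi'$ translates $\varphi'$, translate $\exists x_{n+1}\varphi'$ by
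$\exists z(\Proj_{(1,\dots,n)}(z)=y\wedge\psi'(z))$. This holds of $Ch_{\overline f}$ just when
$\exists x_{n+1}\varphi'$ holds of some $\overline g$ with
$Ch_{\overline g}\,\E_n\,Ch_{\overline f}$. By Lemma \ref{extend}(ii), that is just when it
holds of $\overline f$.
\end{proof}

\section{Interpreting $\Pw_\lambda(\mu)/\Pw_\kappa(\mu)$ in the group}

We count the identity as an involution, and use the formula
\[
disj(x,y):\quad x^2=y^2=(xy)^2=1\ \wedge\ \forall z\,([z,xy]=1\rightarrow[x,x^z]=1).
\]

\begin{lemma}\label{disj}
$G\models disj(x,y)$ if and only if $x$ and $y$ are involutions and $\supp x\cap\supp y$ is
small.
\end{lemma}

\begin{proof}
Either condition makes $x$ and $y$ commuting involutions of $G$, and we may choose
representatives with the same property. To do so, first make each representative trivial on the
support of its square. Then make both trivial on $\supp(xy)^2$, which is small and invariant
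under both. Let $t=xy$.

Suppose that the supports are almost disjoint. Then $px\in\{p,pt\}$ for almost all $p$. If $z$
commutes with $t$ in $G$, the same is true of $x^z$. So $x$ and $x^z$ preserve almost every
orbit of $t$. These orbits have at most two points, so $x$ and $x^z$ commute in $G$.

Suppose instead that $\supp x\cap\supp y$ is not small. For $p$ in this set,
$px\notin\{p,pt\}$. Hence $x$ interchanges $\kappa$ disjoint pairs of $t$-orbits, and we may
take these orbits all to have the same size. Arrange them in $\kappa$ sextuples
$P_1,\dots,P_6$, on each of which $x$ induces $(12)(34)(56)$. Let $z$ map $P_i$ onto $P_{i+1}$
(indices modulo 6) in each sextuple, and fix all other points. Then $z$ commutes with $t$. But
on each sextuple $x^z$ induces $(23)(45)(61)$, which does not commute with $(12)(34)(56)$.
\end{proof}

\begin{corollary}\label{ring}
The ring $B$ and the action of $G$ on it are interpretable in $G$. So is the relation `$f=g$ on
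$w$', meaning that $pf=pg$ for almost all $p\in w$.
\end{corollary}

\begin{proof}
Each member of $B$ is the support of an involution. For involutions $x$ and $y$,
$\supp x\le\supp y$ in $B$ just when $\forall z(disj(y,z)\to disj(x,z))$. The ordering
determines the ring operations, and the action is given by conjugation.

Finally, $f=g$ on $w$ if and only if $e=fg^{-1}$ fixes every $v\le w$ in $B$. For suppose that
$e$ moves at least $\kappa$ points of $w$, and take a maximal $v\subseteq w$ with
$v\cap ve=\emptyset$. All those points lie in $v\cup ve\cup ve^{-1}$, so $v$ is not small, and
$e$ does not fix it.
\end{proof}

\section{Interpreting $\M_{\kappa\lambda\mu}$ in the group}

\begin{definition}\rm
Let $R=\Pw(\omega)$. A {\em labelling} is a function from a roomy set to $R$. Two labellings are
identified if they coincide outside a small set. We say that $g\in G$ {\em carries} $\sigma$
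into $\tau$ if $pg\in\dom\tau$ and $\tau(pg)=\sigma(p)$ for almost all $p\in\dom\sigma$, and
write $\sigma\preceq\tau$ if there is such a $g$. The same terms apply to labellings with
values in $R^n$, which are $n$-tuples of labellings with a common domain.
\end{definition}

\begin{lemma}\label{code}
The set of labellings, the map $\sigma\mapsto\dom\sigma\in B$, and the relation `$g$ carries
$\sigma$ into $\tau$' are interpretable in $G$.
\end{lemma}

\begin{proof}
A {\em code} is a triple $(f,b,a)\in G\times B\times B$ with $bf\le b$. After choosing
representatives, we associate with it the function
\[
\sigma(p)=\{n\in\omega:pf^n\in a\}\qquad\mbox{for }p\in u=b-bf.
\]
The {\em ray} of $p\in u$ is the sequence $p,pf,pf^2,\dots$, and $p$ is {\em good} if its ray
stays in $b$. No point of $u$ is the image of a point of $b$. So the rays, followed up to and
including their first point outside $b$ (if any), have no repetitions and are pairwise
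disjoint. Such a first point lies in the small set $bf-b$. Hence almost all $p\in u$ are good,
and
\begin{center}
$(*)$\quad any given small set is avoided by the rays of almost all $p\in u$.
\end{center}
It follows that $\sigma$ is independent of the representatives, up to a small set. Distinct good
points lie in distinct infinite cycles of $f$, and their rays omit the backward halves of these
cycles. So the union of their rays is roomy, and $\sigma$ is a labelling.

Every labelling $\sigma$ has a code. If $u$ is its domain, identify $u\times\mathbb Z$ with a
subset of $\mu$ in such a way that $(p,0)=p$. Let $f$ be the shift $(p,n)\mapsto(p,n+1)$, and
let $b=u\times\omega$ and $a=\{(p,n):n\in\sigma(p)\}$.

Now let $(f,b,a)$ and $(f',b',a')$ code $\sigma$ and $\tau$, with domains $u$ and $u'$. We claim
that $g$ carries $\sigma$ into $\tau$ if and only if $ug\le u'$ and there are $e\in G$ and
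$d\in B$ such that
\[
u\le d,\qquad df\le d,\qquad e=g\mbox{ on }u,\qquad fe=ef'\mbox{ on }d,\qquad
(a\cap d)e=a'\cap de.
\]
Suppose that $e$ and $d$ exist. By $(*)$, the rays of almost all $p\in u$ avoid the points at
which the representatives violate these conditions. For such $p$, induction gives $pf^n\in d$
and $pf^ne=pg(f')^n$. Thus $pf^n\in a\Leftrightarrow pg(f')^n\in a'$, which says that
$\sigma(p)=\tau(pg)$.

Conversely, suppose that $g$ carries $\sigma$ into $\tau$. For almost all $p\in u$, the points
$p$ and $pg$ are good for their respective codes and have the same label. Let $d$ be the union
of the rays of these $p$. Then $pf^n\mapsto pg(f')^n$ is a bijection between roomy sets, and
Lemma \ref{extend}(i) extends it to a suitable $e$.

This proves the claim. Two codes give the same labelling just when the identity carries each
labelling into the other, so this too is definable.
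\end{proof}

In particular, the restriction $\sigma|w$ to $w\le\dom\sigma$ is definable. Let $\R$ be the
structure consisting of the bare set $R$, a sort for the $n$-ary relations on $R$ of size
$<\lambda$ for each $n$, and membership. For a representative of a labelling $\sigma$ we write
$h_\sigma(r)=|\sigma^{-1}(r)|$. The {\em size} of a member of $B$ is taken in $\Card^-$, small
sets having size $0$.

\begin{lemma}\label{tools}
The structures $\R$ and $(\Card^-,<)$ are interpretable in $G$. The following are definable,
for a labelling $\sigma$ and a relation $X$ or partial function $q$ of $\R$: the set
$\sigma^{-1}(X)\in B$, its size, the labelling $q\circ\sigma$, and the property that $\sigma$ is
injective outside a small set.
\end{lemma}

\begin{proof}
Outside a small set, $\sigma$ is
\begin{itemize}
\item constant if and only if $g$ carries $\sigma|w$ into $\sigma$ whenever
$w,wg\le\dom\sigma$;
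\item injective if and only if $g=1$ on $w$ whenever $g$ carries $\sigma|w$ into $\sigma$.
\end{itemize}
For the `if' parts, take a maximal family of disjoint pairs of points with different labels
(respectively, equal labels). If the family is small, $\sigma$ is constant (injective) on the
remaining points. Otherwise the involution interchanging the points of each pair violates the
condition.

We represent $r\in R$ by the labellings with non-zero domain and constant value $r$. Two such
labellings have the same value just when they are $\preceq$-comparable. A labelling $\tau$ with
values in $R^n$ represents the set of those $\overline r$ which are the constant value of some
non-zero restriction of $\tau$. This relation has size $<\lambda$. Every relation $X$ of size
$<\lambda$ arises in this way, from the projection $\tau_X$ of a roomy copy of $X\times\kappa$
onto $X$. This interprets $\R$.

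For $w\le\dom\sigma$, we have $w\le\sigma^{-1}(X)$ if and only if, for every $\tau$ representing
$X$, each non-zero $v\le w$ contains a non-zero $v'$ with $\sigma|v'\preceq\tau$. For necessity,
take $v'$ of size $\kappa$ and use Lemma \ref{extend}(i). For sufficiency, take $\tau=\tau_X$.
Next, $\tau=q\circ\sigma$ says that $\dom\tau=\sigma^{-1}(\dom q)$, and that on this set almost
all values of $(\sigma,\tau)$ lie in the graph of $q$. Lastly, the roomy sets are the domains of
labellings, and the size of one such set $v$ is at most that of another $w$ just when
$vg\le w$ for some $g$. This interprets $\Card^-$.
\end{proof}

By taking sizes of fibres we can thus quantify in $G$ over all functions $R\to\Card^-$ whose
sum is $<\lambda$. Call a labelling {\em thin} if all its fibres are small.

\begin{corollary}\label{cases}
Each of the conditions $\lambda=\mu^+$, $\lambda>\cc$, $\cf\kappa\le\cc$, $\kappa\le\cc$ and
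$\kappa=\aleph_0$ is expressed by a sentence of group theory. The property $|X|\ge\kappa$ of
sets in $\R$ is definable in $G$.
\end{corollary}

\begin{proof}
The first three conditions say respectively that $B$ has a greatest element, that $R$ is itself
a set of $\R$, and that there is a non-zero thin labelling. We have $|X|\ge\kappa$ just when
some non-zero injective labelling takes its values in $X$. The last two conditions say that
this holds for some $X$, and for some countable $X$.
\end{proof}

\begin{lemma}\label{embed}
If $\kappa>\cc$, then $\sigma\preceq\tau$ if and only if there is $\nu<\kappa$ such that
$h_\sigma(r)\le h_\tau(r)$ whenever $h_\sigma(r)>\nu$.
\end{lemma}

\begin{proof}
If $g$ carries $\sigma$ into $\tau$, take any infinite $\nu<\kappa$ bounding the number of
exceptional points. Conversely, the fibres of $\sigma$ of size $\le\nu$ contain at most
$\cc\cdot\nu<\kappa$ points in all. Inject each other fibre into the corresponding fibre of
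$\tau$, and apply Lemma \ref{extend}(i).
\end{proof}

We shall twice use an auxiliary structure $\U$, in which nothing is factored out. It consists
of $\R$, the ordered set $\Card$ with a predicate for `$\nu<\kappa$', the map $X\mapsto|X|$ from
relations to $\Card$, and a sort for the functions $R\to\Card$ with sum $<\lambda$, together
with evaluation.

\begin{lemma}\label{U}
In each of the cases $\lambda\le\mu$ and $\lambda=\mu^+$, $\M$ is interpretable in $\U$.
\end{lemma}

\begin{proof}
A member of $IS_n$ is given by $n$ permutations of a non-empty subset of $R$ having no proper
non-empty invariant subset. Isomorphism, $Eq^1$, $\Prod^1$ and the numbers $b_s(t',t)$ have
their usual second order definitions. Orbits are countable, so a family of fewer than $\lambda$
types, indexed by a subset of $R$, is given by relations of $\R$ with one more place. A function
$h$ as in Definition \ref{defM}(iii) is given by such a family, listing its support without
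repetition, and a function $R\to\Card$.

The rest of Definition \ref{defM} uses only the ordering, comparison with $\kappa$, and sums of
cardinals. (Products are sums, differences are defined from sums, and $\mu=\max\Card$ if
$\lambda=\mu^+$.) These sums have at most $\cc$ terms, and they are definable. If all the terms
are $\le\cc$, the sum is the size of a binary relation whose fibres have those sizes. Otherwise
it is the supremum of the terms.
\end{proof}

\begin{theorem}\label{MinG}
$\M$ is interpretable in $G$.
\end{theorem}

\begin{proof}
By Corollary \ref{cases} we may argue by cases.

If $\kappa\le\cc$ we interpret $\U$. The cardinals below $\kappa$ are the small subsets of $R$
up to bijection, and the others lie in $\Card^-$. If $|X|\ge\kappa$, then $|X|$ is the greatest
size of the domain of an injective labelling with values in $X$. A function $R\to\Card$ is given
by a labelling for its values $\ge\kappa$, and by the fibres of a binary relation for its other
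values.

Suppose that $\kappa>\cc$. Interpret the sorts $IS_n$ and their relations in $\R$ as above. They
can now be enumerated by subsets of $R$, so we may speak of labellings with values in $IS_n$,
passing between enumerations by composition. Let such a labelling $\sigma$ represent the class
of $h_\sigma$ in $F_n$. If $\lambda=\mu^+$, we require $\dom\sigma$ to have the greatest possible
size. By Lemma \ref{embed}, $h_\sigma\,\E_n\,h_\tau$ just when $\sigma\preceq\tau\preceq\sigma$.
The function $App_n$ gives the size of a fibre, and $Eq$ and $\Prod$ say that almost all values
lie in $Eq^1$ and $\Prod^1$.

Finally, $\Proj_s(h_\sigma)$ is represented by a $\preceq$-least $\tau$ such that
$q\circ\sigma\preceq\tau$ for all partial functions $q\subseteq\{(t',t):b_s(t',t)>0\}$. Indeed
$h_{q\circ\sigma}\le\Proj_s(h_\sigma)$ pointwise for every such $q$. Conversely, let $\tau$ be
any upper bound. Choose $q(t')$, whenever possible, to be some $t$ with $b_s(t',t)>0$ and
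$h_\sigma(t')>h_\tau(t)$. Since $q\circ\sigma\preceq\tau$, Lemma \ref{embed} bounds $h_\sigma$
on $\dom q$ by some $\nu$ with $\cc\le\nu<\kappa$. Hence
$\Proj_s(h_\sigma)(t)\le\max(h_\tau(t),\nu)$ for all $t$, and Lemma \ref{embed} gives the
required minimality.
\end{proof}

\section{Interpreting the ordinal invariants in the group}

Write an ordinal $\xi$ in base $\Omega$ as
\[
\xi=\Omega^\omega\xi_\omega+\dots+\Omega^n\xi_{[n]}+\dots+\Omega\xi_{[1]}+\xi_{[0]},
\]
where the $\xi_{[n]}$ are $<\Omega$ and only finitely many are non-zero. Let $\xi[n]$ be the
greatest multiple of $\Omega^{n+1}$ which is $\le\xi$. Put $\xi^{[n]}=1+\cf\xi[n]$ if
$\cf\xi[n]<\Omega$, and $\xi^{[n]}=0$ otherwise, where $\cf0=0$. Let $\alpha$ be the order type
of $\Card^-$. If $\kappa=\aleph_\beta$, let $\alpha^*$ be the least order type of a non-empty
final segment of $\beta$, or $0$ if $\beta=0$.

\begin{definition}\label{defN}\rm
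The structure $\N^2$ of \cite[Sections 5 and 6]{ST} has the sorts $IS_n$, with $Eq^1$, $\Prod^1$
and the $\Proj^1_n$, and the ordered sorts $\alpha_{[n]}$ and $\alpha^{[n]}$ for $n\ge0$. It also
has:
\begin{itemize}
\item if $\cf\kappa\le\cc$, the ordered sorts $\cf\kappa$, $\alpha^*_{[n]}$ and $\alpha^{*[n]}$,
and two constants in $IS_2$, which we fix once and for all as types of finite orbits;
\item if $\kappa\le\cc$, a predicate $kap$ for the subsets of $IS_2$ of size $\kappa$;
\item if $\kappa=\aleph_0$, a predicate $\mathit{fin}$ for the types in $IS_2$ of finite orbits.
\end{itemize}
Its second order variables range over the relations of size $<\lambda$ on finite products of
sorts. The {\em bounded} version $\N^b$ differs in two respects:

(a) if $\alpha[n]=\alpha$, the sort $\alpha^{[n]}$ is taken to be empty;

(b) if $\alpha=\lambda\le\cc$, relations are required to be bounded in the sort $\alpha_{[0]}$.
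\end{definition}

In \cite{ST}, $kap$ names an unspecified set of size $\kappa$, whose choice is to be disregarded.
Making it a predicate of set variables expresses this convention.

We code ordinals $\zeta<\min(\lambda,\Omega)$ by well-orderings in $\R$. Let us say that an
ordinal $\theta$ is {\em recognized} in $G$ if the condition $\zeta<\theta$ on such codes is
definable.

\begin{lemma}\label{above}
The ordinals $\alpha_{[n]}$ and $\alpha^{[n]}$ of $\N^b$ are recognized in $G$.
\end{lemma}

\begin{proof}
Identify $\Card^-$ with $\alpha$. We can quantify over bounded sequences in $\alpha$ of any length
$<\min(\lambda,\Omega)$, since the corresponding cardinals have sum $<\lambda$. If
$\lambda\le\cc$, then $\alpha_{[0]}=\alpha$, the other $\alpha_{[n]}$ are $0$, and each
$\alpha^{[n]}$ is $1$. Here $\zeta<\alpha$ says that there is an increasing sequence of length
$\zeta+1$.

Let $\lambda>\cc$. For $x,y<\alpha$ and $\zeta<\Omega$ we have
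\[
\begin{array}{lcl}
x+1\le y&\Leftrightarrow&x<y,\\
x+\Omega^n\zeta\le y&\Leftrightarrow&\mbox{there is }(x_i)_{i\le\zeta}\mbox{ with }x\le x_0,\
x_\zeta\le y,\\
&&\mbox{and }x_i+\Omega^n\le x_j\mbox{ whenever }i<j,\\
x+\Omega^{n+1}\le y&\Leftrightarrow&x+\Omega^n\zeta\le y\mbox{ for all }\zeta<\Omega.
\end{array}
\]
So all these relations are definable. Composing them, we define $x+\rho\le y$ for any
$\rho<\Omega^{n+1}$ given by its coefficients. We can then also define $x+\rho=\alpha$, which
says that $\rho$ is least such that no such $y$ exists.

If there are no $x<\alpha$ and $\rho<\Omega^{n+1}$ with $x+\rho=\alpha$, then $\alpha[n]=\alpha$
and both sorts are empty. Otherwise $\alpha[n]$ is the least such $x$, and
$\alpha_{[n]}=\rho_{[n]}$ for the corresponding $\rho$. Sequences cofinal in $\alpha[n]$ are now
bounded in $\alpha$. We can therefore say whether there is one of length $<\Omega$, and define
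the least such length.
\end{proof}

The same three clauses work below $\kappa$, if they are read `for all large enough values'.

\begin{lemma}\label{below}
If $\cf\kappa\le\cc$, then $\cf\kappa$, $\alpha^*_{[n]}$ and $\alpha^{*[n]}$ are recognized in
$G$.
\end{lemma}

\begin{proof}
The cofinality of $\kappa$ is the least $|X|$ such that $\sigma^{-1}(X)\ne0$ for some thin
$\sigma$. If $\kappa\le\cc$, then $\kappa$ is recognized, by Corollary \ref{cases}. All relations
on a well-ordering of type $\kappa$ are available in $\R$, so $\beta$ and $\alpha^*$ have their
usual second order definitions. As $\alpha^*<\Omega$, this suffices.

Suppose then that $\cf\kappa\le\cc<\kappa$. Write $\nu^{+\rho}$ for the $\rho$th cardinal after
$\nu$. For thin $\sigma$ and $\tau$, let $\sigma\lhd_\rho\tau$ mean that there is $\nu<\kappa$
such that
\[
h_\sigma(r)^{+\rho}\le h_\tau(r)\quad\mbox{whenever }h_\sigma(r)>\nu.
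\]
This does not depend on the representatives. Note that $\sigma^{-1}(X)\ne0$ just when $h_\sigma$
takes values on $X$ cofinal in $\kappa$. Three equivalences show that $\lhd_{\Omega^n\zeta}$ is
definable for each $n$, with $\zeta<\Omega$ as a variable.

\smallskip
(1) {\em $\sigma\lhd_1\tau$ if and only if there is no $X$ with $\sigma^{-1}(X)\ne0$ and
$\tau|\tau^{-1}(X)\preceq\sigma$.}

If $\sigma\lhd_1\tau$, Lemma \ref{embed} excludes such an $X$. Otherwise we may take
$X=\{r:h_\tau(r)\le h_\sigma(r)\}$.

\smallskip
For a labelling $\pi$ with values in $R\times(\zeta+1)$ and a function $i:R\to\zeta+1$, let
$\pi_i$ be the first coordinate of $\pi$, restricted to the preimage of the graph of $i$. Thus
$h_{\pi_i}(r)=h_\pi(r,i(r))$. We regard $0$ and $\zeta$ as constant functions.

\smallskip
(2) {\em $\sigma\lhd_{\Omega^n\zeta}\tau$ if and only if there is a thin $\pi$ such that
$\sigma\preceq\pi_0$, $\pi_\zeta\preceq\tau$, and $\pi_i\lhd_{\Omega^n}\pi_j$ whenever $i<j$
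pointwise.}

If $\nu$ witnesses the left side, take $\pi$ with $h_\pi(r,l)=h_\sigma(r)^{+\Omega^nl}$ when
$h_\sigma(r)>\nu$, and $h_\pi(r,l)=0$ otherwise. Conversely, let $\pi$ be given. The case
$\zeta=0$ is Lemma \ref{embed}, so assume $\zeta>0$. Call $r$ {\em faulty} if
$h_\pi(r,l)^{+\Omega^n}>h_\pi(r,m)$ for some $l<m\le\zeta$. For faulty $r$ let $(i(r),j(r))$ be
such a pair $(l,m)$ with $l$ least, and for other $r$ let it be $(0,\zeta)$. Minimality gives
$h_\pi(r,0)\le h_\pi(r,i(r))$. Since $\pi_i\lhd_{\Omega^n}\pi_j$, the values $h_\pi(r,0)$ for
faulty $r$ are therefore bounded below $\kappa$. For every other $r$ we have
$h_\pi(r,0)^{+\Omega^n\zeta}\le h_\pi(r,\zeta)$. So $\pi_0\lhd_{\Omega^n\zeta}\pi_\zeta$, and
Lemma \ref{embed} gives the left side.

\smallskip
(3) {\em $\sigma\lhd_{\Omega^{n+1}}\tau$ if and only if $\sigma\lhd_{\Omega^n\zeta}\tau$ for all
$\zeta<\Omega$.}

If $h_\sigma(r)^{+\Omega^{n+1}}>h_\tau(r)$, then already $h_\sigma(r)^{+\Omega^n\zeta}>h_\tau(r)$
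for some $\zeta<\Omega$. As $\Omega$ is regular and $|R|<\Omega$, one $\zeta$ serves for all such
$r$.

\smallskip
Now $\rho<\alpha^*$ if and only if $\sigma\lhd_\rho\tau$ for some non-zero thin $\sigma$ and
$\tau$. For if $\rho<\alpha^*$, then $\nu^{+\rho}<\kappa$ for all $\nu<\kappa$, while if
$\rho\ge\alpha^*$, then $\nu^{+\rho}\ge\kappa$ for all large enough $\nu<\kappa$. So
$\Omega^n\zeta<\alpha^*$ is a definable condition on $\zeta$.

The ordinal $\alpha^*$ is additively indecomposable, and has cofinality $\cf\kappa$, which is
infinite and $<\Omega$. If $\Omega^n<\alpha^*<\Omega^{n+1}$, then $\alpha^*_{[n]}$ is the least
$\zeta$ with $\alpha^*\le\Omega^n\zeta$, and otherwise it is $0$. Also $\alpha^{*[n]}$ is $1$ if
$\alpha^*<\Omega^{n+1}$, and is $\cf\kappa$ otherwise.
\end{proof}

\begin{theorem}\label{NinG}
$\N^b$, including the ranges of its second order variables, is interpretable in $G$.
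\end{theorem}

\begin{proof}
The sorts $IS_n$, their relations, the constants and $\mathit{fin}$ are interpreted in $\R$ as in
Lemma \ref{U}. Corollary \ref{cases} gives $kap$. An ordinal sort $\theta$ is interpreted by the
well-orderings of type $<\theta$ up to isomorphism, using Lemmas \ref{above} and \ref{below}.

A relation on the sorts is coded by a family of tuples of codes, indexed by a subset of $R$. This
family is given by relations of $\R$ provided that its total size is $<\lambda$. That is
automatic for a relation of size $<\lambda$, unless some ordinal sort is $\lambda$ itself. In
that case the sort is $\alpha_{[0]}=\alpha=\lambda\le\cc$ and $\lambda$ is a limit cardinal, so
the relations obtained are exactly those allowed by Definition \ref{defN}(b).
\end{proof}

\section{The reduction to small ordinals and conclusions}

Consider the following game on two ordinals. In each round player I chooses a subset of size
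$\le\cc$ of either ordinal. Player II must extend the order-preserving partial bijection built so
far, so that it covers this subset. We write $\xi\equiv_k\xi'$ if II can survive $k$ rounds. We
write $\xi\equiv^b_k\xi'$ if II can do so when I may choose only bounded subsets, which is a
weaker condition. Composing strategies shows that $\equiv_k$ is transitive. Playing separately in
each summand shows that it is preserved by ordinal sums of any length.

\begin{lemma}\label{game}
(i) If $\cf\gamma\ge\Omega$, then $\Omega^k\gamma\equiv_k\Omega^k$.

(ii) For any $\xi$, let $\delta=\cf\xi[k]$ if this is $<\Omega$, and $\delta=1$ otherwise. Then
\[
\xi\ \equiv_k\ \Omega^k(\delta+\xi_{[k]})+\Omega^{k-1}\xi_{[k-1]}+\dots+\xi_{[0]}\ <\
\Omega^{k+1}.
\]

(iii) Any two non-zero multiples of $\Omega^{k+1}$ are $\equiv^b_k$-equivalent.
\end{lemma}

\begin{proof}
First observe that if $A\subseteq\gamma$ and $|A|\le\cc$, then $\gamma$ can be cut into at most
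$\cc$ intervals, each of which is either a singleton, or has cofinality $\ge\Omega$ and misses
$A$. This follows by induction on $\gamma$. If $\gamma$ is a successor, remove its last point. If
$\cf\gamma\ge\Omega$, remove a final segment missing $A$. Otherwise cut $\gamma$ into $\cf\gamma$
bounded intervals.

(i) The case $k=0$ is trivial. Assuming (i) for $k$, we show that
$\Omega^k\gamma\equiv_{k+1}\Omega^k\gamma'$ whenever $\cf\gamma,\cf\gamma'\ge\Omega$. Applied to
$\Omega\gamma$ and $\Omega$, this gives (i) for $k+1$.

View each ordinal as a sequence of blocks of type $\Omega^k$. By symmetry, suppose that I first
plays in $\Omega^k\gamma$, meeting the blocks indexed by $A\subseteq\gamma$. Cut $\gamma$ as
above. Since $\cf\gamma\ge\Omega$, there is a last interval, and it is not a singleton. List the
intervals in order as $(J_i)_{i\le\delta}$, where $\delta<\Omega$. Match $J_i$ with
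$\{i\}\subseteq\gamma'$ for $i<\delta$, and match $J_\delta$ with $[\delta,\gamma')$. By the
induction hypothesis, corresponding unions of blocks are $\equiv_k$-equivalent. Those in which I
has played are single blocks on both sides. So II uses the isomorphisms on these throughout, and
the $k$-round strategies on the others.

(ii) Write $\xi[k]=\Omega^k\cdot\Omega\gamma$. It suffices to show that
$\xi[k]\equiv_k\Omega^k\delta$. This is trivial if $\gamma=0$, and it is (i) if
$\cf\xi[k]\ge\Omega$. Otherwise $\gamma$ is a limit of cofinality $\delta$, and so is a sum of
$\delta$ successor ordinals $\gamma_i$. By (i), $\Omega^k\cdot\Omega\gamma_i\equiv_k\Omega^k$ for
each $i$, and we take the sum.

(iii) We use induction on $k$, the case $k=0$ being trivial. Let the ordinals be $\eta$ and
$\eta'$, and let I first play in $\eta$. Write $\eta=\eta_0+\eta_1$, where $\eta_0<\eta$ contains
the chosen set. Then $\eta_1$ is again a non-zero multiple of $\Omega^{k+1}$. By (ii),
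$\eta_0\equiv_k\eta_0'$ for some $\eta_0'<\Omega^{k+1}$, and $\eta'=\eta_0'+\eta'$. Player II uses
this equivalence on the first summands, and $\eta_1\equiv^b_{k-1}\eta'$ on the second.
\end{proof}

\begin{theorem}\label{reduce}
In each of the four cases $\cf\kappa>\cc$, $\cf\kappa\le\cc<\kappa$, $\aleph_0<\kappa\le\cc$ and
$\kappa=\aleph_0$, one can compute from a sentence $\varphi$ of the language of $\M$ a sentence
$\psi$ such that $\M\models\varphi\Leftrightarrow\N^b\models\psi$.
\end{theorem}

\begin{proof}
Since $|IS_2|=\cc$, the structure $\N^b$ contains a copy of $\R$. In it the property $|X|<\kappa$
is definable, using $kap$ if $\kappa\le\cc$. We can express $\lambda>\cc$ as in Corollary
\ref{cases}. We can also express $\lambda=\mu^+$, which holds just when every $t'\in IS_2$ has
some $t$ with $\Proj^1_1(t',t)$. So these cases may be treated separately.

If $\lambda\le\cc$, then $\U$ is interpretable in $\N^b$: cardinals are sets up to bijection, and
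functions $R\to\Card$ are given by the fibres of binary relations. Lemma \ref{U} then applies.

Suppose that $\lambda>\cc$, so that the functions of $\U$ are exactly those with an upper bound in
$\Card$. Let $C$ be the set of cardinals $\le\cc$. For ordinals $\xi$ and $\eta$, define
$\U(\xi,\eta)$ like $\U$, but with the ordered sum $C+\xi+\eta$ in place of $\Card$, and with all
bounded functions from $R$ to this sum. The predicate `$<\kappa$' keeps its meaning on $C$, holds
on $\xi$, and fails on $\eta$.

If $\kappa>\cc$, delete from $\Card$ the interval $[\Omega,\kappa_0)$, where $\kappa_0$ is chosen
as follows. If $\cf\kappa>\cc$, then $\kappa_0=\kappa$. Otherwise $\Omega\le\kappa_0<\kappa$, and
the cardinals in $[\kappa_0,\kappa)$ have order type $\alpha^*$. Replacing the deleted values of a
function by $0$ does not alter its $\E_n$-class, and the remaining cardinals are closed under the
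sums and differences used in Lemma \ref{U}. So the formulae of that lemma still interpret $\M$.
If $\kappa\le\cc$, delete nothing. In every case $\varphi$ translates into a sentence $\varphi'$
about $\U(\xi,\eta)$, where
\[
\xi=\left\{\begin{array}{ll}\alpha^*&\mbox{if }\cf\kappa\le\cc<\kappa,\\
0&\mbox{otherwise,}\end{array}\right.
\qquad\varepsilon+\eta=\alpha,
\]
and $\varepsilon<\Omega$ is the order type of $\Card^-\cap C$. Write $\varphi'$ in relational form,
and let $k\ge1$ bound its quantifier depth.

Let $\xi'$ be the ordinal which Lemma \ref{game}(ii) gives for $\xi$. If $\alpha<\Omega$, let
$\eta'=\eta$. Otherwise $\eta=\alpha$. In that case let $\eta'=\Omega^{k+1}$ if
$\alpha[k]=\alpha$, and if not, let $\eta'$ be the ordinal which Lemma \ref{game}(ii) gives for
$\alpha$. Then $\xi\equiv_k\xi'$ and $\eta\equiv^b_k\eta'$.

It follows that II wins the ordinary $k$-round Ehrenfeucht--Fra\"\i ss\'e game on $\U(\xi,\eta)$
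and $\U(\xi',\eta')$. Moves in $\R$ and $C$ are copied. Any other point, or the range of a function
together with an upper bound for it, is submitted to the two ordinal games, and II answers with
its image. So the two structures agree on $\varphi'$.

It remains to interpret $\U(\xi',\eta')$ in $\N^b$. An ordinal below $\Omega^{k+2}$ is a
$(k+2)$-tuple of order types of well-orderings in $\R$, and these tuples are compared
lexicographically. A function from $R$ to such ordinals is given by $k+2$ ternary relations. The
set $C$ is handled as in the case $\lambda\le\cc$, and $\varepsilon$ is then definable. The
alternatives in the choice of $\eta'$ are expressible, since $\alpha<\Omega$ just when
$\alpha^{[0]}=1$, and $\alpha[k]=\alpha$ just when $\alpha_{[0]},\dots,\alpha_{[k]}$ are empty.
Finally, the coefficients of $\xi'$ and $\eta'$ are obtained by ordinal addition and subtraction
from $\varepsilon$ and the sorts $\alpha_{[l]}$, $\alpha^*_{[l]}$ ($l\le k$), $\alpha^{[k]}$ and
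$\alpha^{*[k]}$. Here $\alpha^{[k]}$ is used only when $\alpha[k]<\alpha$, so it is present in
$\N^b$. We take $\psi$ to be the translation of $\varphi'$ under this interpretation.
\end{proof}

\noindent{\bf Further remarks}

\smallskip
The structure $\N^b$ is also interpretable in $\M$. Indeed the automorphisms of Lemma
\ref{extend}(ii) transport labellings without changing their values, and so act trivially on $\R$
and on $\N^b$. The element of $\N^b$ coded by $\overline f$ therefore depends only on the class of
$Ch_{\overline f}$, and Theorem \ref{semi} and the maps $\Proj_s$ transfer the interpretation.

Call $(\kappa,\lambda,\mu)$ {\em exceptional} if $\lambda$ is singular, $\cf\lambda\le\cc$, and
either $\alpha$ is a multiple of $\Omega^\omega$ or $\alpha=\lambda\le\cc$. The next two remarks
show that for such triples the theory of $G$ need not determine that of $\N^2$. They are not used
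in any proof.

\begin{remark}\label{counter}\rm
Take $\kappa=\Omega$, $\lambda_1=\mu_1=\kappa^{+\Omega^\omega}$ and
$\lambda_2=\mu_2=\kappa^{+\Omega^{\omega+1}}$. The two values of $\alpha$ are $\Omega^\omega$ and
$\Omega^{\omega+1}$. The two structures $\N^b$ are identical, all their ordinal sorts being empty.
So the groups are elementarily equivalent, by Theorems \ref{semi} and \ref{reduce}. But the sort
$\alpha^{[0]}$ of $\N^2$ is $\omega$ in the first case and empty in the second.
\end{remark}

\begin{remark}\label{counter2}\rm
The second kind of exception consistently gives a counterexample too, granted an inaccessible
cardinal $\theta$. Add $\theta$ Cohen reals, so that $\cc=\theta$. For $\lambda\le\theta$ let
$\R_\lambda$ be the set $\theta$ with its relations of size $<\lambda$. Fix an infinite
$\nu<\theta$. Up to a permutation of $\theta$, parameters of size $\le\nu$ are relations on $\nu$,
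and up to automorphisms of the forcing these have fewer than $\theta$ nice names. For each such
name and each formula, the countable chain condition leaves only countably many possibilities for
the least size of a witness in $\R_\theta$. These sizes are thus bounded below $\theta$. By the
Tarski--Vaught test, $\R_\lambda\prec\R_\theta$ for a closed unbounded set of $\lambda<\theta$.

In this set choose fixed points $\lambda_1,\lambda_2$ of the aleph function, of cofinalities
$\omega$ and $\omega_1$. Take $\kappa=\aleph_0$ and $\mu_i=\lambda_i$. The groups are elementarily
equivalent, since the proof of Theorem \ref{reduce} interprets $\M$ in $\R_{\lambda_i}$. But only
in the first structure $\N^2$ does $\alpha_{[0]}$ have a countable cofinal subset.
\end{remark}

\noindent{\bf Conclusions}

\smallskip
By Corollary \ref{cases}, sentences of group theory separate $\lambda\le\mu$ from $\lambda=\mu^+$,
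and separate the four cases of Theorem \ref{reduce}. Within each case, Theorems \ref{semi},
\ref{reduce} and \ref{NinG} translate sentences effectively from $G$ to $\M$, from $\M$ to $\N^b$,
and from $\N^b$ back to $G$. The case is also determined by the theory of $\M$, by Theorem
\ref{semi}, and the case for $\kappa$ is determined by the language of $\N^b$. This proves the
classification.

\begin{corollary}\label{main}
For any two triples with $\aleph_0\le\kappa_i<\lambda_i\le\mu_i^+$, these conditions are
equivalent:

(i) $\M_{\kappa_1\lambda_1\mu_1}\equiv\M_{\kappa_2\lambda_2\mu_2}$;

(ii) $\N^b_{\kappa_1\lambda_1\mu_1}\equiv\N^b_{\kappa_2\lambda_2\mu_2}$;

(iii) $S_{\lambda_1}(\mu_1)/S_{\kappa_1}(\mu_1)\equiv S_{\lambda_2}(\mu_2)/S_{\kappa_2}(\mu_2)$.
\end{corollary}

\begin{corollary}\label{original}
The condition $\N^2_{\kappa_1\lambda_1\mu_1}\equiv\N^2_{\kappa_2\lambda_2\mu_2}$ always implies
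(i)--(iii), and is equivalent to them if neither triple is exceptional.
\end{corollary}

\begin{proof}
The changes (a) and (b) of Definition \ref{defN} can be made definably in $\N^2$. The first applies
when $\alpha_{[0]},\dots,\alpha_{[n]}$ are empty, and the second when no set of size $<\lambda$
exhausts $\alpha_{[0]}$. This gives the implication.

For a triple which is not exceptional, (b) changes nothing, and neither does (a) if all the
$\alpha_{[n]}$ vanish. Otherwise let $m$ be least with $\alpha_{[m]}\ne0$, a number determined by
the theory of $\N^b$. Then (a) affects only the $\alpha^{[n]}$ with $n<m$. Their value in $\N^2$ is
$\cf\alpha_{[m]}$ if $\alpha_{[m]}$ is a limit, and $0$ if it is a successor. This is second order
definable from the sort $\alpha_{[m]}$, so the theory of $\N^b$ determines that of $\N^2$.
\end{proof}

In particular, when $\cf\kappa>\cc$ the theory of $S_\lambda(\mu)/S_\kappa(\mu)$ depends only on
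the ordinals $\alpha_{[n]},\alpha^{[n]}<\Omega$ and on whether $\lambda=\mu^+$. When
$\cf\kappa\le\cc<\kappa$, it depends only on these data and the ordinals
$\alpha^*_{[n]},\alpha^{*[n]}$.

\end{document}
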